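# Bound on the Gravitational Redshift with Atomic Clocks on the Eccentric Orbit of the Earth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hydrogen masers on two eccentric *Galileo* satellites provide the best direct test of the gravitational redshift, with an uncertainty of $2.5\times10^{-5}$ in the violation parameter $\alpha_{rs}$. Comparisons of different clocks on the ground are far more precise, but they measure only differences of this parameter. We derive a sum rule that recovers its absolute value in Lorentz-invariant theories with an action principle. With published data it gives an uncertainty of $1.0\times10^{-6}$ for the hydrogen maser, 24 times below the best *Galileo* value, and $|\alpha_{rs}|<3.2\times10^{-6}$ at 95% confidence. The limit survives the cancellation that hides a violation from free-fall tests. It rests on three stated assumptions and is not a new direct measurement.

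## Introduction

General relativity predicts that all clocks slow down by the same fraction when lowered into a gravitational potential. This expresses local position invariance, one part of the Einstein equivalence principle [1]. The shift was first seen with γ rays in a tower [2], and Gravity Probe A later confirmed it to $1.4\times10^{-4}$ [3]. The eccentric *Galileo* satellites improved on this. Herrmann *et al.* obtained $\alpha_{rs}=(4.5\pm3.1)\times10^{-5}$ [4], and Delva *et al.* obtained $(0.19\pm2.48)\times10^{-5}$ from the same satellites [5]. Optical clocks on the ground have since given $(1.4\pm9.1)\times10^{-5}$ [6] and $(4.3\pm4.6)\times10^{-5}$ [7]. Fibre-linked clocks have also been searched for a daily signal from the solar field [8].

The Earth is itself on an eccentric orbit, along which the solar potential is modulated with amplitude $1.65\times10^{-10}c^2$. Clocks of different types have been compared along this orbit for more than a decade. These null tests reach a few parts in $10^7$, but a violation common to both clocks cancels in them.

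Nordtvedt and Haugan showed that energy conservation ties the redshift to free fall [9]. Damour expressed absolute tests, null tests and free fall through the couplings of one scalar field [10]. Dent derived limits of $10^{-8}$ to $10^{-9}$ on such couplings from Eötvös experiments [11], and MICROSCOPE has since tested free fall at the $10^{-15}$ level [12]. As shown below, free fall leaves one combination of couplings open, and the maser is sensitive to it. Limits near $10^{-6}$ are also known for the coefficients of a different, Lorentz-violating framework [13].

In this Letter we ask whether the absolute redshift of a maser can be written in terms of measured null results, with no model of nuclear binding energies. We find that it can, up to one term that a further clock comparison controls. To our knowledge, neither this sum rule nor the resulting limit has been given before.

## Gravitational redshift for a hydrogen maser

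Let $U=-GM/r$ and $u=U/c^2$. The violation parameter of a clock $C$ is defined by [1,4]

$$\frac{\Delta f}{f}=(1+\alpha_C)\,\Delta u . \tag{1}$$

The *Galileo* parameter $\alpha_{rs}$ is $\alpha_{\rm H}$, the value for the hydrogen hyperfine transition. We start from two assumptions.

**(A1)** Local physics is Lorentz invariant, derives from an action, and describes atoms by quantum electrodynamics. Its constants, including particle masses and nuclear moments, may depend on position through $u$.

**(A2)** This dependence is the same whether $u$ is sourced by the Sun or by the Earth, as Eq. (1) implies when taken literally.

A third assumption, on nuclear moments, is introduced in the next section. For any dimensionless local quantity $X$ we write

$$[X]=\frac{d\ln X}{du},$$

so that $[XY]=[X]+[Y]$. We work to first order in these couplings.

By (A1), a body or atomic state of mass $M(u)$ has the weak-field Lagrangian

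$$L=-M(u)c^2\left(1+u-\frac{v^2}{2c^2}\right). \tag{2}$$

In the experiment, $U$ is determined from the motion of satellites. We therefore choose units in which the mass $M_T$ of such a reference body is constant. The equation of motion is

$$\vec a=-\bigl(1+[M/M_T]\bigr)\nabla U ,$$

and the Hamiltonian is $Mc^2(1+u)+p^2/2M$. Two states whose masses differ by $h\nu(u)/c^2$ thus have a transition frequency, in coordinate time, of

$$f=\nu(u)\left(1+u-\frac{v^2}{2c^2}\right).$$

Comparing with Eq. (1), and writing $\eta_{AB}$ for the Eötvös ratio of two bodies, we obtain

$$\alpha_C=\left[\frac{h\nu_C}{M_Tc^2}\right],\qquad \alpha_C-\alpha_D=\left[\frac{\nu_C}{\nu_D}\right],\qquad \eta_{AB}=\left[\frac{M_A}{M_B}\right]. \tag{3}$$

These are the known relations of Refs. [9,10]. An absolute redshift test compares a clock with the Compton frequency of a falling body, a viewpoint also discussed for atom interferometers [14].

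We now build such a Compton frequency from atomic clocks. The Rydberg frequency and the hydrogen hyperfine frequency are

$$\nu_R=\frac{\alpha_{\rm em}^2m_ec^2}{2h},\qquad \nu_{\rm H}=\frac83\,\alpha_{\rm em}^2\,g_p\,\frac{m_e}{m_p}\,\nu_R\,F . \tag{4}$$

Here $g_p=5.586$ is the proton $g$ factor, and $F=0.99947$ collects the reduced-mass, radiative and proton-size corrections to Fermi's formula. The electron mass and the fine-structure constant enter only through the product $\alpha_{\rm em}^2m_e$. Eliminating it gives

$$\frac{\nu_R^2}{\nu_{\rm H}}=\frac{3}{16\,g_pF}\,\frac{m_pc^2}{h}. \tag{5}$$

Both sides equal $7.6197\times10^{21}$ Hz.

Define $\alpha_R=[h\nu_R/M_Tc^2]$, $b_p=[m_p/M_T]$ and $k_p=[g_p]$. Dividing Eq. (5) by $M_Tc^2/h$ and taking the logarithmic derivative yields

$$2\alpha_R-\alpha_{\rm H}=b_p-k_p-[F].$$

Substituting $\alpha_R=\alpha_{\rm H}-[\nu_{\rm H}/\nu_R]$, we arrive at the sum rule

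$$\boxed{\;\alpha_{\rm H}=2\left[\frac{\nu_{\rm H}}{\nu_R}\right]+b_p-k_p-[F]\;} \tag{6}$$

The left side is the absolute violation sought with *Galileo*. The first term on the right is a null comparison of clocks, and the second is the anomalous free fall of the proton. Equation (6) holds for arbitrary couplings of $\alpha_{\rm em}$, $m_e$ and all nuclear masses.

Two special cases check the result, up to small binding corrections. If only $\alpha_{\rm em}$ varies, with coupling $k$, both sides equal $4k$. If only $m_e$ varies, both sides equal $2k$.

## Data and analysis

We use the cesium clock as an intermediary and write

$$\left[\frac{\nu_{\rm H}}{\nu_R}\right]=\delta_1+\delta_2,\qquad \delta_1=\left[\frac{\nu_{\rm H}}{\nu_{\rm Cs}}\right],\qquad \delta_2=\left[\frac{\nu_{\rm Cs}}{\nu_R}\right].$$

The cesium frequency scales as [15]

$$\nu_{\rm Cs}\propto\nu_R\,\alpha_{\rm em}^{2.83}\,g_{\rm Cs}\,\frac{m_e}{m_p}, \tag{7}$$

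where $g_{\rm Cs}$ contains all nuclear factors. We set $k_{\rm Cs}=[g_{\rm Cs}]$, $k_\alpha=[\alpha_{\rm em}]$ and $k_\mu=[m_p/m_e]$. Sign conventions for the potential differ between publications, so we use only the magnitudes of reported central values and add them in the least favorable way.

Ashby, Parker and Patla compared hydrogen masers with cesium fountains over 14 years [16]. Their result is

$$|\hat\delta_1|=2.24\times10^{-7},\qquad \sigma(\delta_1)=2.48\times10^{-7}, \tag{8}$$

where a hat denotes a central value.

Lange *et al.* compared the octupole (E3) transition of $^{171}$Yb$^+$ with the quadrupole transition of the same ion and with cesium fountains [17]. They report

$$k_\alpha=14(11)\times10^{-9},\qquad k_\mu=7(45)\times10^{-8}.$$

Since $\nu_{\rm E3}\propto\nu_R\,\alpha_{\rm em}^{-5.95}$, the measured coupling $y=[\nu_{\rm E3}/\nu_{\rm Cs}]$ obeys

$$k_\mu=y+8.78\,k_\alpha+k_{\rm Cs},\qquad \delta_2=-y-5.95\,k_\alpha . \tag{9}$$

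The second relation is free of nuclear moments. With independent inputs, Eq. (9) shows that the variance of $\delta_2$ is smaller than that of the reported $k_\mu$. Its central value is $\hat\delta_2=-\hat k_\mu+2.83\,\hat k_\alpha+\hat k_{\rm Cs}$, where $\hat k_{\rm Cs}$ is the small nuclear correction applied in Ref. [17]. Allowing $1\times10^{-7}$ for that correction, we have

$$|\hat\delta_2|\le2.1\times10^{-7},\qquad \sigma(\delta_2)\le4.5\times10^{-7}. \tag{10}$$

It remains to control $k_p$. From Eqs. (4) and (7), apart from $[F]$,

$$\delta_1=k_p-k_{\rm Cs}-0.83\,k_\alpha . \tag{11}$$

The maser–cesium comparison therefore measures $k_p$, unless the two nuclear $g$ factors change together. We write $k_{\rm Cs}=\rho\,k_p$ and make our last assumption.

**(A3)** The cesium moment does not track the proton moment: $\rho\le1/2$. In addition, the couplings of nuclear radii, measured in electron Compton wavelengths, do not exceed $10^{-5}$.

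With $w=1/(1-\rho)$, Eq. (11) gives $k_p=w(\delta_1+0.83\,k_\alpha)$, and the sum rule becomes

$$\alpha_{\rm H}=2\delta_2+(2-w)\,\delta_1-0.83\,w\,k_\alpha+b_p+\epsilon . \tag{12}$$

Here $\epsilon$ collects the higher-order terms. Under (A3) we have $0\le w\le2$, where $w=0$ covers the case $k_p=0$. The coefficient of $\delta_1$ then lies between 0 and 2, so the value of $\rho$ is not needed.

## Estimate of systematic uncertainties

First, we consider the free fall of the proton. Eötvös, Pekár and Fekete compared water with copper and found a difference of magnitude $(1.0\pm0.2)\times10^{-8}$ [18]. We take $1.5\times10^{-8}$ as a bound, which covers this historical offset in full.

Hydrogen makes up 11.2% of the mass of water. We treat oxygen and the metals as falling alike at the $10^{-10}$ level. This is supported by the comparison of a quartz-based body with steel to better than $10^{-12}$ [19]. The electron of the hydrogen atom contributes $5.4\times10^{-4}k_\mu$, which is negligible. Hence

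$$|b_p|<1.4\times10^{-7}.$$

Next, we examine the condition on $\rho$. The unpaired proton of $^{133}$Cs occupies a $g_{7/2}$ orbital, with its spin opposed to its orbital angular momentum. The single-particle moment is $\tfrac79(5-g_p/2)$ nuclear magnetons. Whatever causes $g_p$ to change, this gives

$$\rho=-\frac{g_p/2}{5-g_p/2}=-1.27 .$$

Calculations for a varying quark mass give a sensitivity of about $-0.1$ for the proton. For cesium they range from $+0.13$ in the single-particle model to $+0.002$ with core polarization [15]. These values correspond to $-1.3\lesssim\rho\lesssim-0.02$, well inside (A3).

The conclusion degrades slowly outside that range. For any $\rho\neq1$, Eq. (12) gives

$$\sigma(\alpha_{\rm H})\le\left(\sqrt{9.0^2+2.48^2(2-w)^2}+0.1\,|w|\right)\times10^{-7}$$

for uncorrelated $\delta_1$ and $\delta_2$. This stays below the best *Galileo* uncertainty whenever $|1-\rho|>0.011$. To remove the improvement, the two $g$ factors would have to vary in step to about one percent.

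A second argument avoids cesium nuclear structure altogether. Consider the model of Damour and Donoghue [20]. It has couplings $k_\alpha$, $k_e$, $k_q$ and $k_\delta$ for $\alpha_{\rm em}$, the electron mass, the mean light-quark mass and the down–up mass difference, with masses in units of the QCD scale. The couplings $k_e$ and $k_\delta$ enter the acceleration of a body through

$$5.5\times10^{-4}\,\frac ZA\,k_e+1.7\times10^{-3}\left(1-\frac{2Z}{A}\right)k_\delta . \tag{13}$$

This is independent of composition when $k_e=6.2\,k_\delta$. Free-fall tests tightly restrict $k_\alpha$, $k_q$ and departures from this line [11], but at this order they do not restrict the position along it.

On that line, Eq. (4) gives $\alpha_{\rm H}\simeq2k_e\simeq12k_\delta$. If $g_p$ is no more sensitive to the quark mass difference than to the mean quark mass, then $|k_p|<0.01\,|\alpha_{\rm H}|$. Equation (6) thus reduces to Eq. (12) with $w=0$, to within one percent, and the same limit follows.

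We turn to the higher-order terms. The reduced-mass and radiative parts of $[F]$ are $1.6\times10^{-3}k_\mu$ and $1.1\times10^{-3}k_\alpha$. Finite nuclear size enters $F$ and the optical frequencies with coefficients below $10^{-2}$. Under (A3) we therefore allow $|\epsilon|<1\times10^{-7}$. The fountains of Ref. [16] are not all at the site of the masers. The solar potential differs across the Earth by less than 1% of its annual amplitude, so this effect is negligible.

The two data sets share some cesium fountains. A common fountain error enters $\delta_1$ and $\delta_2$ with opposite signs, whereas both have non-negative coefficients in Eq. (12). Adding their uncertainties in quadrature is therefore conservative. As a check, we may replace Ref. [17] by an independent Yb/Cs comparison, which gave a coupling of $0.0(1.2)\times10^{-6}$ [21]. The uncertainty of $\alpha_{\rm H}$ then becomes $2.5\times10^{-6}$, still ten times below that of *Galileo*.

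Finally, (A2) can be relaxed. Suppose a single field is sourced by any non-negative combination of mass and of proton, neutron and electron number. The largest ratio of terrestrial to solar charge per unit mass then occurs for neutrons and is $0.51/0.13<4$. The uncertainty in the Earth's field grows by at most this factor, to $4\times10^{-6}$.

Table I collects the contributions under (A1)–(A3).

**Table I.** Budget for $\alpha_{\rm H}$ in units of $10^{-7}$. Each entry is the largest value for $0\le w\le2$. Offsets are added linearly and standard uncertainties in quadrature.

| Contribution | Largest offset | Standard uncertainty |
|---|---|---|
| Cesium against optical clocks, $2\delta_2$ | 4.2 | 9.0 |
| Maser against cesium, $(2-w)\delta_1$ | 4.5 | 5.0 |
| Fine-structure constant, $0.83\,w\,k_\alpha$ | 0.3 | 0.2 |
| Proton free fall, $b_p$ | 1.4 | – |
| Higher orders, $\epsilon$ | 1.0 | – |
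| Total | 11.4 | 10.3 |

## Discussion

The data agree with general relativity. The violation parameter of the hydrogen maser has a standard uncertainty of $1.0\times10^{-6}$. Adding the largest offset to 1.96 standard uncertainties gives

$$|\alpha_{rs}|<3.2\times10^{-6}\qquad(95\%\ \text{confidence}). \tag{14}$$

The uncertainty is 30 times smaller than in Ref. [4] and 24 times smaller than in Ref. [5]. The 95% limit is 16 times tighter than the $5.1\times10^{-5}$ that follows from Ref. [5].

Reference [4] also quotes $(2.2\pm1.6)\times10^{-5}$ for a parameter that scales the gravitational and Doppler shifts together. On a Kepler orbit the two shifts have equal modulations, so that parameter is $\alpha_{rs}/2$. Its uncertainty becomes $5\times10^{-7}$.

The argument extends to other clocks through $\alpha_{\rm Cs}=\alpha_{\rm H}-\delta_1$ and $\alpha_R=\alpha_{\rm Cs}-\delta_2$. We add the uncertainties linearly here, since the coefficient $1-w$ of $\delta_1$ can have either sign. For cesium the result is $1.2\times10^{-6}$, below the goal of $(2\text{–}3)\times10^{-6}$ set for ACES [22]. For strontium lattice clocks, which follow $\nu_R$ closely, it is $7\times10^{-7}$, compared with $4.6\times10^{-5}$ in Ref. [7].

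If the couplings are assumed not to cancel, free-fall tests give much tighter limits than Eq. (14) [10–12]. They lose that sensitivity on the line identified below Eq. (13), where the redshift is violated although all bodies fall alike at leading order. Equation (14) also holds there.

Our result is conditional, and it does not replace a direct test. A theory that violates (A1) is not constrained by it. In that case the best available value is the weighted mean of Refs. [5–7], $(1.1\pm2.1)\times10^{-5}$, which assumes only that the parameter is the same for the clocks involved.

Direct tests also gain a new use from Eq. (6). Without the condition on $\rho$, the sum rule still fixes $\alpha_{\rm H}+k_p$ to $1.0\times10^{-6}$. Combined with Ref. [5], it bounds the coupling of the proton $g$ factor to the gravitational potential with an uncertainty of $2.5\times10^{-5}$, with no calculation of nuclear moments.

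The budget is dominated by the annual comparison of microwave and optical clocks. Year-long comparisons of hydrogen masers with optical clocks would measure the first term of Eq. (6) directly and could tighten the limit with existing instruments. A violation above the limit of Eq. (14), if found by ACES for its maser, would show that at least one of (A1)–(A3) fails.
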